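\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Gal}{\operatorname{Gal}}
\title{Maximum-modulus points and the symmetries\\ of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\nu_f(r)$ count the points of $|z|=r$ at which a non-monomial entire
function $f$ has maximal modulus. Answering a question of Erd\H{o}s, Li
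proved that $\nu_f(r)\le2k$ outside a locally finite set of radii, where
$k$ is the first gap between the exponents in the Taylor series of $f$.
For every transcendental $f$ we prove that, outside such a set, the
maximum points form a single orbit of the rotations and reflections
that preserve $|f|$. Hence $\nu_f(r)$ equals $\mu$ or $2\mu$, where $\mu$
is the greatest common divisor of all the gaps. Small radii give the
transcendental case of a conjecture of Evdoridou, Pardo-Sim\'on and
Sixsmith. For polynomials we replace $k$ by an explicit divisor, and we
obtain a single orbit under additional hypotheses, for instance when
the zeros are simple.
\end{abstract}

\section{The problem and the result}\label{sec:introduction}

Let $f$ be an entire function that is neither zero nor a monomial.
For $r>0$, put
\[
 M_f(r)=\max_{|z|=r}|f(z)|,\qquad
 \mathcal M_f(r)=\{z:|z|=r,\ |f(z)|=M_f(r)\}.
\]
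The number $\nu_f(r)=\card\mathcal M_f(r)$ is finite \cite[Lemma~5]{Li}.
We normalize by
\[
 f(z)=cz^mg(z),\qquad g(z)=1+\sum_{n\ge k}a_nz^n,\qquad a_k\ne0.
\]
Following \cite{EPS}, we call $\mu=\gcd\{n\ge k:a_n\ne0\}$ the
\emph{inner degree}. It divides $k$, and $k/\mu$ can be any positive
integer.

Erd\H{o}s asked whether $\nu_f$ can be unbounded, and whether it can tend
to infinity \cite{EP}. Unbounded examples were found by
Herzog--Piranian \cite{HP}, and examples of finite order by
Pardo-Sim\'on--Sixsmith \cite{PS}. Li \cite[Theorem~1]{Li} settled the
second question by proving that $\nu_f(r)\le2k$ outside a locally finite
subset of $(0,\infty)$. To our knowledge this is the best general
bound so far.

For small radii, Hayman \cite{Hayman} had shown that $\nu_f(r)\le k$.
Evdoridou--Pardo-Sim\'on--Sixsmith \cite[Theorem~1.3]{EPS} proved that
$\nu_f(r)=\mu$ for small $r$ unless the arguments of certain coefficients
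satisfy an exceptional relation. They conjectured that the only other
possible count near the origin is $2\mu$ \cite[Conjecture~1.6]{EPS}, and
verified this for polynomials of degree at most three.

We show that, for a transcendental function, every tie between maximum
points that persists over an interval of radii comes from a symmetry.
Let $\mathcal S_f$ be the group of rotations and reflections $T$ that fix
the origin and satisfy $|f\circ T|=|f|$. Its rotations are the
multiplications by $\mu$th roots of unity. It contains the reflection
$z\mapsto e^{2i\theta}\bar z$ exactly when $g(e^{i\theta}z)$ has real
Taylor coefficients. Thus the orbit of a nonzero point has $\mu$ or
$2\mu$ elements.

\begin{theorem}\label{thm:main}
Let $f$ be a transcendental entire function. There is a set
$E_f\subset(0,\infty)$, finite in every bounded interval, such that
$\mathcal M_f(r)$ is a single orbit of $\mathcal S_f$ whenever
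$r\notin E_f$. For these radii,
\[
 \nu_f(r)\in\{\mu,2\mu\},
\]
and $\nu_f(r)=\mu$ unless $g(e^{i\theta}z)$ has real coefficients for some
real $\theta$. The bound $2\mu$ is sharp for every pair $(k,\mu)$ with
$\mu\mid k$.
\end{theorem}

For a polynomial $g$ of degree $N$, let $L(g)$ be the least common
multiple of the multiplicities of the nonzero zeros of $g'/g$, with
$L(g)=1$ if there are none. Set $\kappa(g)=\gcd(k/\mu,L(g))$. Apply the
same definition to $g^*(z)=z^Ng(1/z)/a_N$, using its own first gap, and
put $\kappa=\min\{\kappa(g),\kappa(g^*)\}$.

\begin{theorem}\label{thm:poly}
Let $f$ be a non-monomial polynomial. For all but finitely many $r$,
\[
 \nu_f(r)\le2\kappa\mu\le2k.
\]
If $\kappa=1$, or if all zeros of $g$ have the same multiplicity, then
$\mathcal M_f(r)$ is a single orbit of $\mathcal S_f$ for all but
finitely many $r$.
\end{theorem}

\begin{corollary}\label{cor:ends}
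For every transcendental entire function $f$,
\[
 \liminf_{r\to\infty}\nu_f(r)\in\{\mu,2\mu\},
\]
and the number of maximum curves issuing from the origin is $\mu$ or
$2\mu$. In particular, \cite[Conjecture~1.6]{EPS} holds for $f$.
\end{corollary}

\begin{proof}
Each $\nu_f(r)$ is a positive multiple of $\mu$, and there are arbitrarily
large radii outside $E_f$. All sufficiently small radii also lie outside
$E_f$, and each maximum curve at the origin meets each small circle
once \cite[Theorem~1.4]{EPS}.
\end{proof}

\begin{remark}[Scope]
We do not prove the bound $2\mu$ for polynomials that have both
$\kappa>1$ and nonzero zeros of unequal multiplicities.
Example~\ref{ex:octahedral} shows the obstacle.
\end{remark}

Two maximum curves over the same radii give four inverse branches of
$zg'/g$ and its reflection, forming a matrix of determinant zero.
The aim is to show that two entries in one row or one column have a
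constant ratio. If this fails, a monodromy argument makes the entries
algebraic functions of one another, and we can study their poles.
When the relevant algebraic curve has distinct slopes at infinity,
a computation with symmetric functions gives a contradiction.
A repeated slope produces a parabolic germ. From it we build a global
coordinate, in which the zeros of the four entries can be compared.

\section{Maximum curves and rectangles}\label{sec:rectangles}

Passing from $f$ to $g$ changes neither the maximum points nor the
symmetries. If $g(z)=\tilde g(z^\mu)$, then $z\mapsto z^\mu$ pulls the
maximum points of $\tilde g$ back to those of $g$, and orbits back to
orbits. It leaves $\kappa$ and the multiplicities of zeros unchanged.
Until the examples we therefore assume that $f=g$ and $\mu=1$.

As in \cite{Li}, write $F^\sharp(z)=\overline{F(\bar z)}$ and set
\[
 A(z)=\frac{zg'(z)}{g(z)},\qquad B=A^\sharp .
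\]
Both functions vanish to order $k$ at zero, and their finite poles are
simple. Since $A$ determines $g$ and $\mu=1$,
\begin{equation}\label{eq:primitive}
 A(\lambda z)\equiv A(z)\quad\text{or}\quad B(\lambda z)\equiv B(z)
 \qquad\Longrightarrow\qquad\lambda=1.
\end{equation}
The next fact goes back to Blumenthal \cite{Blumenthal}; see also
\cite[Lemma~8]{Li}.

\begin{lemma}\label{lem:arcs}
There is a set $E_g$, finite in every bounded interval, such that near
each positive radius outside $E_g$ one has
$\mathcal M_g(r)=\{\xi_1(r),\ldots,\xi_n(r)\}$ with distinct real-analytic
functions $\xi_j$. For a polynomial, $E_g$ is finite.
\end{lemma}

\begin{proof}
In a closed disk about zero, the non-maximum points are the projection
of the bounded semianalytic set
$\{(z,z'):|z|=|z'|,\ |g(z)|<|g(z')|\}$. By Gabrielov's complement theorem
\cite{BM}, the maximum points form a compact subanalytic set. It meets
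each circle about zero in a finite set, so it has dimension one.
It therefore has a finite stratification into points and analytic arcs
on which $|z|^2$ has constant rank. This rank must be one, so each arc is
an analytic graph over an interval of radii. For a polynomial, apply
this to both $g$ and $g^*$, whose maximum points correspond under
$z\mapsto1/z$.
\end{proof}

A \emph{rectangle} is a matrix
$\left(\begin{smallmatrix}z_1&z_2\\w_1&w_2\end{smallmatrix}\right)$ of
nonconstant holomorphic germs in one variable such that
\[
 A(z_1)=A(z_2)=B(w_1)=B(w_2),\qquad z_1w_2=z_2w_1 .
\]
We denote the common value by $p$ and put
\[
 R=\frac{z_1}{z_2}=\frac{w_1}{w_2},\qquad
 h=\frac{z_1}{w_1}=\frac{z_2}{w_2}.
\]
The rectangle is \emph{degenerate} if $R$ or $h$ is constant.

\begin{lemma}\label{lem:reduction}
The functions in Lemma~\ref{lem:arcs}, extended to complex $r$, satisfy
\begin{equation}\label{eq:pairs}
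 A(\xi_i)=B(\xi_j^\sharp),\qquad \xi_j\xi_j^\sharp=r^2
 \qquad(1\le i,j\le n).
\end{equation}
If every rectangle is degenerate, then $\mathcal M_g(r)$ is a single
orbit of $\mathcal S_g$ for all $r\notin E_g$.
\end{lemma}

\begin{proof}
For real $r$, the angular derivative of $\log|g|$ vanishes at $\xi_j(r)$,
so $A(\xi_j)$ is real. As $\operatorname{Re}(\xi_j'/\xi_j)=1/r$,
differentiating $\log|g(\xi_j)|=\log M_g$ gives $A(\xi_j)=rM_g'/M_g$.
This value is real and independent of $j$, which proves
\eqref{eq:pairs}.

For $i\ne j$, the rows $(\xi_i,\xi_j)$ and
$(\xi_j^\sharp,\xi_i^\sharp)$ form a rectangle. Here $R$ is nonconstant by
\eqref{eq:primitive}. Degeneracy thus gives $\xi_i=\lambda\xi_j^\sharp$
with $|\lambda|=1$. Then $A(\lambda w)\equiv B(w)$, so
$g(\lambda w)\equiv g^\sharp(w)$. The reflection
$z\mapsto\lambda\bar z$ therefore lies in $\mathcal S_g$, and it carries
$\xi_j(r)$ to $\xi_i(r)$.
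\end{proof}

\section{Monodromy and algebraic dependence}\label{sec:algebraic}

\begin{proposition}\label{prop:algebraic}
The entries of a nondegenerate rectangle are algebraic over $\C(z_1)$.
\end{proposition}

This is clear for rational $A$, so in this section let $A$ be
transcendental. Its singular values may be dense, and we first
construct a monodromy group that allows for this.

A \emph{branch} at $p\in\C$ is a holomorphic germ of $A^{-1}$ or $B^{-1}$
at $p$. There are at most countably many. Call a segment \emph{good} if
every branch at either endpoint continues along the whole segment.
By the Gross star theorem \cite[Chapter~XI]{Nevanlinna}, an inverse germ
of a function meromorphic in $\C$ continues along almost every ray from
its center. The set of $(p,q)$ for which $[p,q]$ is not good is
measurable, because continuation of a given local branch is an open
condition. By Fubini's theorem it is null. Hence almost every $p$ lies in
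the set $\mathcal V$ of noncritical values of $A$ and $B$ such that
$[p,q]$ is good for almost every $q$.

Choosing vertices one at a time, we can uniformly approximate any path
with endpoints in $\mathcal V$ by a polygon with good sides and the same
endpoints. If finitely many branches continue along the path, then a
sufficiently close polygon gives the same continuations. The closed good
polygons at $p_0\in\mathcal V$ induce a group $G$ of permutations of the
branches at $p_0$. It preserves algebraic identities among them. It is
transitive on the branches of $A^{-1}$, since the plane minus the
critical points and poles of $A$ is connected, and likewise for $B^{-1}$.

Take $\delta>0$ so small that $A$ and $B$ are $k$th powers of conformal
coordinates on the components of $\{|A|<\delta\}$ and $\{|B|<\delta\}$
that contain zero. We may assume that both components contain
$|z|<\varepsilon$, and that $|z|^k\le C|p|$ on each of them, where $p$ is
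the value at $z$. Choose $p_0\in\mathcal V$ with $|p_0|<\delta$. A branch
at $p_0$ is \emph{small} if it takes values in the corresponding
component. Only finitely many branches are small. Two entries of a
rectangle are \emph{neighbors} if they share a row or a column.

\begin{lemma}\label{lem:small}
In a rectangle of branches at $p_0$, each small entry has a small
neighbor.
\end{lemma}

\begin{proof}
Suppose that $x$ is small and its neighbors $x',x''$ are not. The fourth
entry $y$ satisfies $xy=x'x''$ and inverts some $A_*\in\{A,B\}$. Let
$\Omega$ be the component of $\{|A_*|<\delta\}$ containing $y(p_0)$.
If $\xi\in\Omega$ and $A_*(\xi)\in\mathcal V$, some good polygon in
$|p|<\delta$ continues $y$ to the value $\xi$. Every entry stays in its
own component along the way. At the endpoint we have
$|x'x''|\ge\varepsilon^2$ and $|x|^k\le C|A_*(\xi)|$. By density,
\[
 \varepsilon^{2k}\le C|\xi|^k|A_*(\xi)|\qquad(\xi\in\Omega).
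\]
Thus $\delta/A_*$ is holomorphic and $O(|\xi|^k)$ in $\Omega$. Its modulus
exceeds one in $\Omega$ and equals one on $\partial\Omega$. The maximum
principle makes $\Omega$ unbounded. Its complement is also unbounded,
since $A_*$ is transcendental.

A theorem of Fuchs \cite{Fuchs}, in the form \cite[Theorem~2.1]{BRS},
says that on an unbounded domain with piecewise smooth boundary and
unbounded complement, a holomorphic function with modulus one on the
boundary and greater than one inside has maximum modulus growing faster
than every power. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebraic}]
Use $p$ as the variable and continue the rectangle to $p_0$. For branches
$x,y$, write $x\to y$ if $y$ has a finite orbit under the stabilizer
$G_x$. This relation is transitive and $G$-invariant.

Each entry $x$ points to one of its neighbors $x',x''$. To see this, apply
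an element of $G$ that makes $x$ small. By Lemma~\ref{lem:small}, every
element of $G_x$ then sends $x'$ or $x''$ to a small branch. So $G_x$ is
covered by finitely many cosets of $G_x\cap G_{x'}$ and
$G_x\cap G_{x''}$. When finitely many cosets cover a group, one of the
subgroups has finite index \cite{Neumann}. Hence $x\to x'$ or $x\to x''$.

Next, if $x\to y$ and $y\to x$, then $x$ and $y$ are algebraically
dependent. Say they invert $A_1,A_2\in\{A,B\}$. Let $Z\subset\C^2$ be the
irreducible component of the analytic curve $A_1(\xi)=A_2(\eta)$
containing the germ $(x,y)$. Off a discrete set, $Z$ is connected and has
$p$ as a local coordinate. Every point of $Z$ over $\mathcal V$ is
therefore reached from $(x,y)$ along a good polygon. It follows that
almost every vertical line meets $Z$ in at most $\card G_xy$ points,
and almost every horizontal line in at most $\card G_yx$ points.
The area of a complex curve is the sum of the areas of its two
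projections, counted with multiplicity. So $Z$ has area $O(T^2)$ in the
ball of radius $T$. An analytic curve in $\C^2$ with this area growth is
algebraic, by Stoll's theorem \cite{Stoll}.

Following the arrows between neighbors, we find a directed cycle.
By transitivity, two neighbors $x,x'$ point to each other. Label the
other entries $y,y'$ so that $\rho=x/x'=y/y'$ is one of
$R^{\pm1},h^{\pm1}$. Since $\rho$ is nonconstant, $x$ and $x'$ are
algebraic over $\C(\rho)$. Now $y\to y'$ or $y\to x$. In the second case
also $y\to x'$, and $y'=yx'/x$ again gives $y\to y'$. In the same way
$y'\to y$. Thus $y$ and $y'$ are algebraic over $\C(\rho)$ as well.
\end{proof}

\section{Distinct slopes and common poles}\label{sec:slopes}

Let $K$ be an algebraic closure of $\C(z_1)$. By
Proposition~\ref{prop:algebraic}, we may regard the entries of a
nondegenerate rectangle as elements of $K$. Any finitely many elements of
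$K$ are meromorphic functions on a compact Riemann surface, and a
\emph{place} is a compatible choice of points on these surfaces.
All automorphisms of $K$ will fix $\C$; they permute the places.
Given a place $P$ and a nonconstant $x\in K$, each element of $K$ has a
convergent Puiseux expansion in $x-x(P)$, or in $1/x$ at a pole.
Continuing these series once around $x(P)$ defines an automorphism that
fixes $x$ and $P$, the \emph{local monodromy over $x$ at $P$}. Set
\[
 X=\{x\in K\setminus\C:A(x)=A(z_1)\},\qquad
 Y=\{y\in K\setminus\C:B(y)=A(z_1)\},
\]
where the equations are required away from the poles of the arguments.
By \eqref{eq:primitive}, two elements of $X$, or of $Y$, with constant
ratio are equal.

Call a plane algebraic curve \emph{transverse} if all its Puiseux
branches at infinity have the form $w=cz+o(z)$ with $c\ne0$, and different
series have different slopes $c$. The curve may be reducible.
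Conjugate series share a slope, so each branch is a Laurent series, and
the number of branches equals the degree.

If two rational functions $U,V$ have the same value and the same local
degree $l$ at infinity, then $U(z)=V(w)$ has exactly $l$ branches through
$(\infty,\infty)$, with distinct nonzero slopes. In particular, this curve
is transverse when $U$ and $V$ are polynomials of equal positive degree.
We also note that, for $h\in K\setminus\C$, the line $z=hw$ meets a curve
$C$ defined over $\C$ in at most $\deg C$ points of $K^2$.

\begin{lemma}\label{lem:core}
Let $(z_1,w_1)$ and $(z_2,w_2)$ be nonconstant points of $K^2$ on a
transverse curve $C$, with $z_1/w_1=z_2/w_2=h$. If $z_1$ and $z_2$ have
the same poles, then $h$ or $z_1/z_2$ is constant.
\end{lemma}

\begin{proof}
Let $h$ be nonconstant. Let $S$ be the finite set of $z\in K$ that have
the same poles as $z_1$ and satisfy $(z,z/h)\in C$. Write $n=\card S$, and
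let $e_j$ be the $j$th elementary symmetric function of $S$.

Fix a pole $P$ of $z_1$. There $h(P)\ne0,\infty$, and all the points
$(z,z/h)$ with $z\in S$ lie on the one branch $w=\psi(z)$ of slope
$1/h(P)$. Thus $\chi(z)=h$ for $z\in S$, where $\chi(\xi)=\xi/\psi(\xi)$ is
nonconstant and holomorphic at infinity. The conformal germs at infinity
that preserve $\chi$ form a finite cyclic group $\langle\phi\rangle$.
Every element of $S$ therefore has the form $\phi^i(z_1)=\gamma^iz_1$,
where $\gamma$ is the local monodromy over $h$ at $P$ and $\phi$ is the
corresponding generator.

If $\gamma^iz_1\in S$, then $\gamma^i$ preserves the pole set of $z_1$.
It also fixes $h$, so it preserves $S$. The germs $\phi^i$ that occur thus
form a subgroup of order $n$. Near $P$, the function $e_j$ is a Laurent
series in $1/z_1$ that is invariant under this subgroup. The order of its
pole is divisible by $n$ and is at most $j$. For $0<j<n$, it has no pole.

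This holds at every pole $P$, so $e_j$ is constant for $0<j<n$.
The function $h^{-j}e_j$ is likewise finite at every such $P$. It has no
other poles, because it is a symmetric function of the $z/h$, and on $C$
both coordinates become infinite together. Hence $h^{-j}e_j$ is constant
too, which forces $e_j=0$. All elements of $S$ then have the same $n$th
power, and $z_1/z_2$ is constant.
\end{proof}

\section{Rational logarithmic derivatives}\label{sec:rational}

In this section $A$ is rational, so $p=A(z_1)$ lies in $K$ and $g$ is a
polynomial times the exponential of a polynomial. The value
$A(\infty)=B(\infty)$ is $\infty$ if $g$ is transcendental, and is
$\deg g$ otherwise. In either case it differs from $A(0)=0$.
Let $l$ be the local degree of $A$ at infinity, let $L$ be the least
common multiple of the local degrees at the other points of that fiber,
and set $\kappa_\infty=\gcd(l,L)$. The same numbers belong to $B$. Then
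\begin{equation}\label{eq:kappa}
 \kappa_\infty=
 \begin{cases}
 1,&g\text{ transcendental},\\
 \kappa(g^*),&g\text{ a polynomial}.
 \end{cases}
\end{equation}
The first case holds because the finite poles of $A$ are simple, and the
second because $\deg g-A(1/z)=z(g^*)'(z)/g^*(z)$.

\begin{proposition}\label{prop:rational}
At most $2\kappa_\infty$ pairs in $X\times Y$ have a common product.
If $\kappa_\infty=1$, every rectangle is degenerate.
\end{proposition}

\begin{proof}
Consider a place $P$ with $p(P)=A(\infty)$. No element of $X\cup Y$
vanishes there. Exactly $l$ elements of $X$ and $l$ of $Y$ have poles
there, all of one order. Let $\tau$ be the $L$th power of the local
monodromy over $p$ at $P$. It splits each of these two $l$-element sets
into $\kappa_\infty$ orbits and fixes the rest of $X\cup Y$. Moreover,
\begin{equation}\label{eq:orbit}
 x,x'\text{ in one $\tau$-orbit},\quad \tau(x/x')=x/x'
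 \qquad\Longrightarrow\qquad x=x'.
\end{equation}
Indeed, if the orbit has length $m$, then
$(x/x')^m=\prod_{j=0}^{m-1}\tau^jx/\tau^jx'=1$, so the ratio is constant.

Let $(x_i,y_i)$, $1\le i\le n$, be distinct pairs with a common product.
The number of infinite entries of $(x_i,y_i)$ at $P$ does not depend on
$i$. Suppose that it is one for some $P$. If $x_i$ and $x_j$ are infinite
there, then $\tau$ fixes $x_i/x_j=y_j/y_i$. By \eqref{eq:orbit}, at most
$\kappa_\infty$ of the $x_i$ are infinite. The same holds for the $y_i$,
so $n\le2\kappa_\infty$. If there is no such $P$, all the entries have the
same poles, and the curves traced by the $(x_i,y_j)$ have a transverse
union. Lemma~\ref{lem:core}, applied to $(x_i,y_j)$ and $(x_j,y_i)$, makes
$x_i/y_j$ constant for $i\ne j$. If $n\ge3$, then
$x_1/x_2=(x_1/y_3)(y_3/x_2)$ is constant, which is impossible.
Hence $n\le2$.

Now let $\kappa_\infty=1$, and suppose that a rectangle is nondegenerate.
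If exactly one entry of a column is infinite at $P$, then
$h(P)\in\{0,\infty\}$, so one row is infinite at $P$ and the other is
finite. The finite row shows that $\tau R=R$. The infinite row and
\eqref{eq:orbit} then give $R=1$. Thus the entries of each column have the
same poles, and both columns lie on a transverse curve $C$ of degree at
most $l$.

By Lemma~\ref{lem:core}, there is a place where one column, say the first,
is infinite and the other is finite. The corresponding $\tau$ fixes
$h=z_2/w_2$. The $l$ points $(\tau^jz_1,\tau^jw_1)$ and the point
$(z_2,w_2)$ are then $l+1$ distinct points of $C$ on the line $z=hw$.
This contradicts $\deg C\le l$.
\end{proof}

\begin{proposition}\label{prop:simple}
If $g$ is a polynomial whose zeros have equal multiplicities, then every
rectangle is degenerate.
\end{proposition}

\begin{proof}
Extracting a root of $g$ divides $A$ and $B$ by the same constant. We may
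therefore assume that $g$ has degree $N\ge2$ and simple zeros, so that
$\deg A=N$.

Let $Q(\xi,\eta)=0$ be an irreducible component of $A(\xi)=A(\eta)$ other
than the diagonal. Its two projections have the same degree $D$. At a zero
$\alpha$ of $g$ we have $1/A(\xi)=\xi/\alpha-1+O((\xi-\alpha)^2)$. The
component thus has $ND$ distinct points $(\alpha,\alpha')$ whose
coordinates are zeros of $g$. The tangent $\xi/\alpha=\eta/\alpha'$ at
such a point passes through the origin, so $\xi Q_\xi+\eta Q_\eta$
vanishes there. This polynomial is not a multiple of $Q$: otherwise the
component would be a line through the origin, contrary to
\eqref{eq:primitive}. B\'ezout's theorem on
$\mathbb P^1\times\mathbb P^1$ gives $ND\le2D^2$, or $D\ge N/2$.
The numbers $D$ add up to $N-1$, so there is only one such component.

Hence $\Gal(K/\C(p))$ is doubly transitive on $X$, and similarly on $Y$.
In particular, the sum-zero part of $\mathbb Q[Y]$ is irreducible.
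The exponent vectors of the constant monomials of degree zero span a
proper invariant subspace of it. So no nontrivial monomial of degree zero
in the elements of $Y$ is constant.

Suppose that a rectangle is nondegenerate. Each quotient of distinct
elements of $X$ is conjugate to $R$, hence is a quotient of distinct
elements of $Y$. For $x\in X\setminus\{z_1\}$ write $z_1/x=y_x/y_x'$.
If $x\ne\tilde x$, then
$\tilde x/x=y_xy'_{\tilde x}/(y_x'y_{\tilde x})$ is again such a quotient.
This requires $y_x=y_{\tilde x}$ or $y_x'=y'_{\tilde x}$. Ordered pairs
that pairwise share a coordinate all share the same coordinate.
Taking $x=z_2$, we see that either every $y_x$ is $w_1$ or every $y_x'$ is
$w_2$. These alternatives give
\[
 X=hY\qquad\text{or}\qquad X=\{s/y:y\in Y\},\quad s=z_1w_2 .
\]
The elements of $X$ are the roots of $zg'(z)-pg(z)$, so their product is a
constant multiple of $p/(p-N)$. The same is true of $Y$. The first
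alternative therefore makes $h$ constant. In the second, $s^N$ is a
constant multiple of $p^2/(p-N)^2$. Every conjugate of $s$ over $\C(p)$ is
then $\lambda s$ with $\lambda X=X$, so $\lambda=1$ and $s\in\C(p)$.
This forces $N=2$, in which case the first alternative also holds.
\end{proof}

\section{Germs at infinity}\label{sec:germs}

In Sections~\ref{sec:germs}--\ref{sec:zeros}, $A$ is transcendental.

\begin{lemma}\label{lem:poles}
All elements of $X\cup Y$ have the same poles, with the same orders.
\end{lemma}

\begin{proof}
The poles of any one element are exactly the points where the common
value $p$ fails to be meromorphic. At such a point, let $x$ and $y$ have
poles of orders $a>b$, and choose a coordinate $t\to\infty$ with $x=t^a$.
By Picard's theorem, $A$ takes some real value $c$ infinitely often.
The functions $A$ and $B$ have the same number $n(T)$ of $c$-points in
$|z|\le T$. Count the $c$-points of $p$ in $T_0<|t|\le T$, first through
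$x$ and then through $y$. For large $T$ this gives
\[
 a\,n(T^a)-O(1)\le b\,n(CT^b)\le b\,n(T^a).
\]
Thus $n$ is bounded, a contradiction.
\end{proof}

Let $\Gamma$ be the set of automorphisms $\gamma$ of $K$ with
$\gamma z_1\in X$. An equation such as $A(x)=B(y)$ depends only on the
irreducible curve traced by $(x,y)$, so every automorphism preserves it.
Hence $\Gamma$ is a group acting transitively on $X$ and on $Y$. The
stabilizer $\Gamma_x$ of $x\in X\cup Y$ is $\Gal(K/\C(x))$, whose orbits
are finite.

Fix a pole $P$ and write $z_1=e^\zeta$. The Puiseux expansions at $P$ turn
the elements of $K$ into holomorphic functions of $\zeta$ on right
half-planes. By Lemma~\ref{lem:poles}, each element of $X\cup Y$ has the
form $e^\phi$ with
\begin{equation}\label{eq:germ}
 \phi(\zeta)=\zeta+\ell+\sum_{j\ge1}b_je^{-j\zeta/q}
\end{equation}
for some positive integer $q$. Convergent maps of this form constitute a
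group under composition. Let $\Delta$ consist of those with
$e^\phi\in X$. For $\phi\in\Delta$, the map $y\mapsto y\circ\phi$ sends $K$
onto the algebraic closure of $\C(e^\phi)$ in the field of Puiseux series,
which is $K$ again. So $\Delta$ is a group acting through $\Gamma$.
It preserves
\[
 F(\zeta)=A(e^\zeta)=\frac{d}{d\zeta}\log g(e^\zeta).
\]

Let $\Delta_1$ be the normal subgroup defined by $\ell=0$. If $e^\psi$ and
$e^{\tilde\psi}$ both lie in $X$, or both in $Y$, then
$\phi=\psi^{-1}\circ\tilde\psi$ preserves $F$, and $e^\phi$ is algebraic
over $\C(e^{\tilde\psi})$. Thus $\phi\in\Delta$. Consequently $\Delta$ is
transitive on $X$ and on $Y$, and
\begin{equation}\label{eq:leading}
 \text{elements of $X$, or of $Y$, with equal leading coefficients lie in
 one $\Delta_1$-orbit.}
\end{equation}
A nontrivial $\sigma\in\Delta_1$ has the form
$\sigma(\zeta)=\zeta+ae^{-d\zeta}+\cdots$ with $a\ne0$ and rational $d>0$.
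It fixes no nonconstant $y\in K$, since
$y\circ\sigma-y\sim ae^{-d\zeta}\,dy/d\zeta$.

\begin{lemma}\label{lem:cyclic}
If $\Delta_1$ is nontrivial, then it is infinite cyclic and has finitely
many orbits on $X\cup Y$.
\end{lemma}

\begin{proof}
Take $\sigma$ as above. It is a parabolic germ in the variable
$e^{\zeta/q}$, and in the variable $v=e^{d\zeta}/(ad)$ it reads
$v\mapsto v+1+O(|v|^{-\eta})$ with $\eta>0$. The Leau--Fatou theorem
\cite[\S10]{Milnor} provides a univalent function $\Psi$ on a right
half-plane in $v$ with $\Psi\circ\sigma=\Psi+1$. It satisfies
$\Psi'(v)\to1$ as $v\to\infty$ in $|\arg v|\le\pi/4$. The image of this
sector contains the translates of any compact set by all large positive
integers. Hence $F=\Phi\circ\Psi$ for a nonconstant meromorphic function
$\Phi$ on $\C$ of period one.

The poles of $F$ are simple and have positive integer residues. A pole
$\omega$ of $\Phi$ with residue $\rho$ would give poles of $F$ at the
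points $v_n=\Psi^{-1}(\omega+n)$. Their residues in $\zeta$ would be
$\rho/(d\,v_n\Psi'(v_n))$, which tends to zero. Thus $\Phi$ is entire, and
its periods form an infinite cyclic group.

Let $\tilde\sigma=\zeta+\tilde ae^{-d\zeta}+o(e^{-d\zeta})$ belong to
$\Delta_1$, where $\tilde a=0$ is allowed. The maps
\[
 \omega\longmapsto\Psi\circ\tilde\sigma\circ\Psi^{-1}(\omega+n)-n
\]
preserve $\Phi$ and converge locally uniformly to $\omega+\tilde a/a$.
So $\tilde a/a$ is a period. If $\tilde a=0$, these maps are eventually the
identity near a noncritical point of $\Phi$, and $\tilde\sigma$ is trivial.
Since $\sigma$ was arbitrary, all nontrivial elements of $\Delta_1$ have
the same exponent $d$. The map $\tilde\sigma\mapsto\tilde a/a$ therefore
embeds $\Delta_1$ in the period group, and $\Delta_1$ is infinite cyclic.

Conjugation by an element \eqref{eq:germ} of $\Delta$ multiplies the
coefficients $\tilde a$ by $e^{-d\ell}$. This factor must be $\pm1$.
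As $d$ is rational, $e^\ell$ takes only finitely many values.
Only finitely many leading coefficients then occur in $X\cup Y$,
and \eqref{eq:leading} completes the proof.
\end{proof}

\section{A global coordinate}\label{sec:coordinate}

The group $\Delta_1$ is nontrivial, for example, when $A=e^{Q}-1$ or
$A=\cos\sqrt Q-\cos\sqrt{Q(0)}$ with $Q$ a nonconstant polynomial.
We now construct the counterpart of $Q$ or $\sqrt Q$ in general.

\begin{proposition}\label{prop:coordinate}
Suppose that $\Delta_1$ is nontrivial and $Y\ne\varnothing$. There are
a nonconstant $u\in K$, polynomials $U,V$ of equal degree, and constants
$c_x$ for $x\in X\cup Y$, such that
\[
 (u-c_x)^2=U(x)\quad(x\in X),\qquad (u-c_y)^2=V(y)\quad(y\in Y).
\]
If $U$ or $V$ is the square of a polynomial, then it vanishes at zero.
The sets $X$ and $Y$ are invariant under $\Gal(K/\C(u))$.
\end{proposition}

\begin{proof}
Let $\sigma$ generate $\Delta_1$, and let $x_1=z_1,x_2,\ldots,x_s$
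represent its orbits on $X\cup Y$. Define a height by $H(\sigma^nx_i)=n$.
Form a graph on $X\cup Y$ whose edges are the $\Gamma$-images of the pairs
$\{x_i,x_j\}$ and of $\{z_1,\sigma z_1\}$. Every set $\{H\ge n\}$ or
$\{H\le n\}$ is connected. The graph is locally finite, because vertex
stabilizers have finite orbits. Its edges thus fall into finitely many
$\sigma$-orbits, and $H$ changes by a bounded amount along an edge.

Put $T=\{H\ge0\}$. Only finitely many edges leave $T$, so they lie within
a bounded distance of $z_1$. For $\gamma\in\Gamma$, the edges leaving
$\gamma T$ therefore have heights within $C$ of $H(\gamma z_1)$, where $C$
is independent of $\gamma$. Both $\gamma T$ and its complement are
infinite. Hence $\gamma T$ contains one of the connected sets
\[
 \{H>H(\gamma z_1)+C\},\qquad\{H<H(\gamma z_1)-C\}
\]
and misses the other. The $\gamma$ for which it contains the first form a
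subgroup $\Gamma^+$ of index at most two. On $\Gamma^+$ define
\[
 \iota(\gamma)=\card(\gamma T\setminus T)-\card(T\setminus\gamma T)
 =-sH(\gamma z_1)+O(1).
\]
This is a homomorphism to $\mathbb Z$. It is unchanged by a finite
modification of $T$, and it changes sign if $T$ is replaced by its
complement. Its kernel $\Gamma^0$ is therefore normal in $\Gamma$.
The displayed estimate shows that the orbit $\Gamma^0z_1$ is finite.
It also shows that $\iota$ is bounded, hence zero, on
$\Gamma_{z_1}\cap\Gamma^+$.

Let $K_0$ be the fixed field of $\Gamma^0$. It lies in an extension of
$\C(z_1)$ of degree at most two. It contains the product $y_0$ of the
elements of $\Gamma^0z_1$, which has the same poles as $z_1$. So $K_0$ is
the function field of a compact Riemann surface. The group $\Gamma$ acts
on this surface and preserves the finite pole set of $y_0$, by
Lemma~\ref{lem:poles}. The element $\sigma$ acts with infinite order and
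fixes the point below $P$ with derivative one. In positive genus, the
automorphisms fixing a point form a finite group. The surface is thus a
sphere, and $\sigma$ is a parabolic M\"obius map.

Write $K_0=\C(u)$ with $\sigma u=u+1$. The only nonempty finite set
invariant under $\sigma$ is $\{u=\infty\}$. Hence $u$ has the same poles as
$z_1$, and $\Gamma$ acts on $u$ by affine maps. The cyclic group
$\Gamma^+/\Gamma^0$ commutes with $\sigma$, so it acts by translations.
Every element of $\Gamma$ therefore acts by $u\mapsto\pm u+c$.

The orbit of $u$ under $\Gamma_{z_1}$ is finite, so this group acts
trivially or through a single involution $u\mapsto2c-u$. In the first
case $u$ is a polynomial in $z_1$, and we let $c$ be its constant term.
In both cases $(u-c)^2$ lies in $\C(z_1)$ and has poles only where $z_1$
does, so it is a polynomial $U(z_1)$. In the first case $U(0)=0$, and in
the second $U$ is not a square. Applying $\Gamma$ gives the equations for
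all $x\in X$. The same construction gives $V$, and Lemma~\ref{lem:poles}
shows that $\deg U=\deg V$. Finally, for $x\in X\cup Y$ the monic
polynomial with roots $\Gamma^0x$ has coefficients in $K_0$. All
conjugates of $x$ over $\C(u)$ thus lie in $\Gamma^0x$.
\end{proof}

\section{The zeros and the contradiction}\label{sec:zeros}

\begin{proposition}\label{prop:transcendental}
If $A$ is transcendental, every rectangle is degenerate.
\end{proposition}

\begin{proof}
Suppose that a rectangle is nondegenerate. By Lemma~\ref{lem:poles}, the
branches at infinity of the curves traced by its columns have the form
$w=cz+o(z)$ with $c\ne0$. Substituting $z=z_1$ in such a series gives an
element of $Y$. If $\Delta_1$ is trivial, \eqref{eq:leading} shows that
different series have different slopes, and Lemma~\ref{lem:core} gives a
contradiction. We may therefore use Proposition~\ref{prop:coordinate}.
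Write $U(0)=\alpha^2$ and $V(0)=\beta^2$.

\emph{Step 1: the constants $c_x$.}
On a compact surface carrying $u$ and the four entries, the entries have
equal degrees. At the zeros of $z_i$, counted with multiplicity, $u$ takes
the values $c_{z_i}\pm\alpha$ equally often. Indeed, for $\alpha\ne0$ the
surface covers the irreducible curve $\eta^2=U(\xi)$, on which $\xi$ has
the two simple zeros $(0,\pm\alpha)$. The same holds for $w_i$ and
$\beta$. Summing $u$ and $u^2$ over the zeros of $z_1w_2=z_2w_1$, we get
\[
 c_{z_1}+c_{w_2}=c_{z_2}+c_{w_1},\qquad
 c_{z_1}^2+c_{w_2}^2=c_{z_2}^2+c_{w_1}^2 .
\]
So the unordered pairs $\{c_{z_1},c_{w_2}\}$ and $\{c_{z_2},c_{w_1}\}$
agree. If $c_{z_i}=c_{w_i}$ for both $i$, the columns lie on the transverse
curve $U(z)=V(w)$, contrary to Lemma~\ref{lem:core}. After translating
$u$, we are left with
\[
 U(z_1)=U(z_2)=u^2,\qquad V(w_1)=V(w_2)=(u-b)^2,\qquad b\ne0 .
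\]
At a zero or a pole of $R$, both entries of some column vanish. There $u$
lies in $\{\pm\alpha\}\cap\{b\pm\beta\}$. This intersection is nonempty,
since $R$ is nonconstant. As $b\ne0$, it is a single point, and
$\alpha,\beta$ are not both zero. Exchanging the roles of the rows and the
sign of $\alpha$ if necessary, we may assume that
\begin{equation}\label{eq:above}
 \alpha\ne0,\qquad\text{all zeros and poles of $R$ lie over $u=\alpha$.}
\end{equation}

\emph{Step 2: $R$ generates $\C(z_1,z_2)$.}
Let $Z$ be the set of roots of $U(x)=u^2$ in $K$. Since $U$ is not a
square, $\Gal(K/\C(u))$ is transitive on $Z$, and $Z\subset X$. Write
$x\sim x'$ if $x$ and $x'$ vanish at the same places over $u=-\alpha$.
This relation on $Z$ is invariant under $\Gal(K/\C(u))$, so its classes
have equal size. By \eqref{eq:above}, $z_1\sim z_2$.

Let $\gamma$ be the local monodromy over $u^2$ at a pole. It permutes $Z$
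cyclically and sends $u$ to $-u$. The cyclic permutation group
$J=\langle\gamma^2\rangle$ acts freely on $Z$, has at most two orbits, and
preserves $\sim$. If $\rho\in J$ stabilizes one class, it stabilizes all
of them. This is clear when some class meets every orbit, for then the
abelian group $J$ is transitive on the classes. Otherwise each class lies
in one orbit, and the order of its stabilizer is the common class size.
A cyclic group has only one subgroup of that order.

For such a $\rho$ and any $x\in Z$ we thus have $\rho x\sim x$ and
$\gamma\rho x\sim\gamma x$. The second relation says that $\rho x$ and $x$
vanish at the same places over $u=\alpha$. So they have the same zeros and
poles, and the orders agree because $U(\rho x)=U(x)$. Their ratio is
constant, whence $\rho x=x$. Each class therefore meets each $J$-orbit at
most once, and the class of $z_1$ is exactly $\{z_1,z_2\}$.

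It follows that $\C(z_1,u)=\C(z_2,u)$, and that some automorphism exchanges
$z_1$ and $z_2$. On the surface of this field, $z_1$ has degree two, with
one simple zero over each of $u=\pm\alpha$. By \eqref{eq:above} and
Lemma~\ref{lem:poles}, $R$ has only one zero there, which is simple.
Hence $\C(R)=\C(z_1,u)=\C(z_1,z_2)$.

\emph{Step 3: both rows are determined by $R$.}
Let $C$ and $C'$ be the curves traced by $(z_1,z_2)$ and $(w_1,w_2)$. They
are components of the transverse curves $U(\xi)=U(\eta)$ and
$V(\xi)=V(\eta)$. They have the same slopes, namely the values of $1/R$ at
the common poles. Since $z_1$ has degree two on $C$, there are two slopes.
The curve $C$ is symmetric under exchange of coordinates, and the slope
$1$ belongs to the diagonal. The slopes are thus $\theta$ and
$\theta^{-1}$ with $\theta^2\ne1$. The mirror image of $C'$ is a component
of $V(\xi)=V(\eta)$ with these same slopes, so $C'$ is symmetric as well.

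Because $R$ is a coordinate on $C$, the function $R-\theta$ vanishes only
at poles of $z_1$. It does so to the same order as $1/z_1$, and hence to
the same order as $1/w_1$. It therefore has a single simple zero on the
compact normalization of $C'$, and $\C(w_1,w_2)=\C(R)$.

Now let $(y_1,y_2)$ be either row. Both entries are rational functions of
$R$ whose only poles are simple poles at $\theta^{\pm1}$. Since
$y_1=Ry_2$, the function $y_2$ vanishes at $R=\infty$. Symmetry gives
$y_2(1/R)=Ry_2(R)$. These conditions force
\[
 y_2=\text{const}\cdot\frac{R+1}{(R-\theta)(R-\theta^{-1})} .
\]
So $h=z_2/w_2$ is constant, the desired contradiction.
\end{proof}

\section{Single orbits and sharpness}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce to $f=g$ and $\mu=1$ as in Section~\ref{sec:rectangles}.
Every rectangle is degenerate: this is
Proposition~\ref{prop:transcendental} if $A$ is transcendental, and
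follows from \eqref{eq:kappa} and Proposition~\ref{prop:rational} if $A$ is
rational. Lemmas~\ref{lem:arcs} and~\ref{lem:reduction} give the set $E_f$
and the single orbit. The counts follow from the description of
$\mathcal S_f$ in Section~\ref{sec:introduction}. Sharpness is shown in
Example~\ref{ex:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Again let $f=g$ and $\mu=1$. Inversion carries the maximum points and
symmetries of $g$ to those of $g^*$. By \eqref{eq:kappa}, we may therefore
assume $\kappa=\kappa_\infty$. Take $z_1=\xi_1$ in
Section~\ref{sec:slopes}. By \eqref{eq:pairs}, the
$(\xi_j,\xi_j^\sharp)$ are distinct pairs in $X\times Y$ with a common
product. Proposition~\ref{prop:rational} gives $\nu_g(r)\le2\kappa$
outside the finite set $E_g$. The last assertion follows from
Lemma~\ref{lem:reduction} with Propositions~\ref{prop:rational}
and~\ref{prop:simple}.
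\end{proof}

The exceptional set in Theorem~\ref{thm:main} can be infinite, because
$\nu_f$ can be unbounded \cite{HP,PS}.

\begin{example}[Sharpness]\label{ex:sharp}
Given $\mu\mid k$, let
\[
 f(z)=\exp\bigl(z^k+z^{k+\mu}-z^{2k+2\mu}\bigr).
\]
Its first gap is $k$ and its inner degree is $\mu$. If $|z|$ is large and
$z^\mu$ is real, then $|f(z)|<1<M_f(|z|)$. At a large maximum point $z$,
the power $z^\mu$ is therefore not real. The rotations of $z$ and of
$\bar z$ by $\mu$th roots of unity are then $2\mu$ distinct maximum points.
Thus $\nu_f(r)=2\mu$ for all large $r\notin E_f$.
\end{example}

\begin{example}[The theorem is not local]\label{ex:germ}
Define a germ at the origin by
\[
 z=t\exp(t^2+it^3),\qquad
 \log g=\frac{t^6}6+\frac{t^8}4+\frac{it^9}3 .
\]
Then $zg'/g=t^6$ and
$\log g=\frac16z^6-\frac34z^8-\frac{2i}3z^9+\cdots$, so $\mu=1$.
On a small circle, the maximum points lie on the rays
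$t=\rho e^{\pi ij/3}$, $0\le j\le5$. On such a ray, both $r=|z|$ and $|g|$
depend only on $\rho$ and $c_j=\cos(2\pi j/3)$, and
\[
 \log|g|=\tfrac16r^6-\tfrac34c_jr^8+O(r^{10}).
\]
The indices $j=1,2,4,5$ give four maximum points for every small $r$.
So the count at the origin in Corollary~\ref{cor:ends} fails for germs.
\end{example}

\begin{example}[A nondegenerate rectangle]\label{ex:octahedral}
On the projective conic $x_1^2+x_2^2+x_3^2=0$, the function
\[
 p=\frac{(x_1x_2x_3)^4}{(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2)^3}
\]
is invariant under signed permutations. For $z=x_1/(x_1+x_2+x_3)$ it equals
\[
 A(z)=\frac{q^4}{(1/4-2q)^3},\qquad q=z^3-z^2+\frac z2 .
\]
Here $B=A$, and the functions
\[
 z_i=\frac{x_i}{x_1+x_2+x_3},\qquad w_i=\frac{x_i}{x_1+x_2-x_3}
 \qquad(i=1,2)
\]
form a nondegenerate rectangle. This $A$ satisfies \eqref{eq:primitive} and
$A(0)=0\ne A(\infty)$. It has triple poles, so it is not $zg'/g$ for an
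entire $g$, and it is no counterexample to the bound $2\mu$. It does show
that these properties of a rational $A$ alone cannot settle the remaining
polynomials.
\end{example}

\section{Relation to earlier work}\label{sec:earlier}

The closest result is Li's theorem \cite{Li}. From that paper we take the
encoding of maximum points by pairs with $A(z)=B(w)$ and $zw=r^2$, and the
observation that a small product has a small factor, which underlies
Lemma~\ref{lem:small}. Li uses the observation to count pairs, whereas we
use it to make them algebraic; the bound $2k$ is not an input here.
The examples attaining $2k$ in \cite[Example~9]{Li} have $k=\mu$.
By Theorem~\ref{thm:main}, a transcendental function can attain $2k$ on an
interval of radii only in that case. The value $2\mu$ was predicted, for
small radii, in \cite{EPS}.

The use of cyclic monodromy at infinity in Lemma~\ref{lem:core} follows the
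tradition of Ritt \cite{Ritt}. Groups of germs at infinity that preserve a
meromorphic function were applied to functional equations by
Lysenko \cite{Lysenko}. Conjugating by high iterates of a parabolic germ,
as in Lemma~\ref{lem:cyclic}, is a familiar device; see Nakai \cite{Nakai}.
The homomorphism $\iota$ in Section~\ref{sec:coordinate} comes from the
classical theory of groups with two ends.

\end{document}
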